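\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptions}{Assumptions}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\zz}{\mathbb{Z}}
\newcommand*{\qq}{\mathbb{Q}}
\newcommand*{\ff}{\mathbb{F}}
\newcommand*{\field}{\mathfrak{F}}
\newcommand*{\ooo}{\mathfrak{O}}
\newcommand*{\mmm}{\mathfrak{M}}
\newcommand*{\aaa}{\mathfrak{a}}
\newcommand*{\GG}{\mathbf{G}}
\newcommand*{\TT}{\mathbf{T}}
\newcommand*{\WW}{\widetilde{W}}
\newcommand*{\OO}{\widetilde{\Omega}}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\RR}{\mathcal{R}}
\newcommand*{\BB}{\mathcal{B}}
\newcommand*{\defeq}{\coloneqq}
\newcommand*{\matr}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
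\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\homm}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\opp}{op}

\title{Finite generation and finite presentation of the pro-$p$ Iwahori--Hecke $\ext$-algebra: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E^\ast$ be the pro-$p$ Iwahori--Hecke $\ext$-algebra of a split reductive group over a finite extension $\field$ of $\qq_p$. For $p\geqslant 5$, Bodon proved that $E^\ast$ is finitely generated if the group has semisimple rank one and $\field$ is unramified, and that it is finitely presented for $\SL_2(\qq_p)$.

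We decide both questions for every split group, every $\field$ and every $p$. The algebra $E^\ast$ is finitely presented as soon as it is finitely generated. For odd $p$ and a group other than a torus, this happens exactly when $\field$ is unramified and the root system is a product of copies of $A_1$. For $p=2$ there is one further family, with ramification index $2$. In all other cases, for instance for $\GL_3(\qq_p)$, infinitely many generators are needed in degree $2$. We also settle the case of local fields of characteristic $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $\field$ be a non-archimedean local field of residue characteristic $p$, let $G$ be the group of $\field$-points of a split connected reductive group $\GG$, and let $I\subseteq G$ be a pro-$p$ Iwahori subgroup. Smooth representations of $G$ over a field $k$ of characteristic $p$ are often studied through their $I$-invariants, which are modules over the pro-$p$ Iwahori--Hecke algebra. Taking $I$-invariants is not exact, and one is led to derive this functor. Schneider \cite{Sch} showed that, if $\field$ has characteristic $0$ and $I$ is torsion-free, the derived category of smooth representations is equivalent to the derived category of a differential graded algebra. Its cohomology is the \emph{pro-$p$ Iwahori--Hecke $\ext$-algebra}
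\[
E^\ast\defeq\ext^\ast_G(k[G/I],k[G/I])^{\opp},
\]
where $\ext$ is taken among smooth representations. This algebra is defined with no assumption on $\field$ or $I$. Ollivier and Schneider described its product \cite{OS1} and analysed the case of $\SL_2(\qq_p)$ in detail \cite{OS2}. Parahoric variants are studied in \cite{KOS}.

The Hecke algebra $E^0$ is a finite module over its centre, which is finitely generated \cite[Theorem 1.3]{Vig}. It is natural to ask which finiteness properties pass to $E^\ast$. The strongest results known to us are those of Bodon \cite{Bod}:
\begin{itemize}
\item $E^1$ is a finitely generated $E^0$-bimodule if $\field$ has characteristic $0$, but not if $\GG=\mathbb{G}_{\mathrm m}$ and $\field$ has characteristic $p$ \cite[Proposition 3.5, Example 3.6]{Bod};
\item $E^\ast$ is a finitely generated algebra if $p\geqslant5$, the extension $\field/\qq_p$ is unramified and $\GG$ has semisimple rank one \cite[Theorem 5.1]{Bod};
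\item $E^\ast$ has an explicit finite presentation if $G=\SL_2(\qq_p)$ and $p\geqslant 5$ \cite[\S6]{Bod}.
\end{itemize}

\subsection{Main results}

Write $\ooo$ for the ring of integers of $\field$, write $\Phi$ for the root system of a split maximal torus $\TT$, and $T^1$ for the maximal pro-$p$ subgroup of $\TT(\field)$.

\begin{thm*}[Theorems \ref{thmPositive} and \ref{thmNegative}]
Let $p$ be any prime, $\field$ any finite extension of $\qq_p$, and $\GG$ any split connected reductive group over $\field$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $E^\ast$ is finitely presented as a $k$-algebra.
\item $E^\ast$ is finitely generated as a $k$-algebra.
\item $E^\ast/E^{\geqslant3}$ is finitely generated as a $k$-algebra.
\item The following condition holds:
\begin{equation}\label{eqStar}\tag{$\ast$}
\begin{gathered}
\text{every irreducible component of $\Phi$ has rank one,}\\
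\text{and $\alpha(T^1)\subseteq1+p\ooo$ for all $\alpha\in\Phi$.}
\end{gathered}
\end{equation}
\end{enumerate}
\end{thm*}

Tori satisfy \eqref{eqStar}. If $\Phi\neq\emptyset$ and $e$ is the ramification index of $\field/\qq_p$, the second half of \eqref{eqStar} says that either $e=1$, or $p=e=2$ and all roots are divisible by $2$ in $X^\ast(\TT)$ (Remark \ref{remStar}). For example:
\begin{center}
\begin{tabular}{l|l}
$G$ & $E^\ast$ is finitely generated (equivalently, presented)\\\hline
$\GL_2(\field)$, $\PGL_2(\field)$ & if and only if $e=1$\\
$\SL_2(\field)$ & if and only if $e=1$ or $p=e=2$\\
$\GL_n(\field)$, $\SL_n(\field)$, $n\geqslant3$ & never
\end{tabular}
\end{center}
Thus finite presentation holds in all the cases where \cite{Bod} obtains finite generation, and the restriction on $p$ there can be dropped. On the other hand, the restriction to unramified fields is necessary for odd $p$, and no irreducible root system of higher rank can be allowed. Together with \cite[Proposition 3.5]{Bod}, the theorem shows that $E^2/(E^1\cdot E^1)$ is not a finitely generated $E^0$-bimodule when \eqref{eqStar} fails. Unlike \cite[\S6]{Bod}, we do not list the relations explicitly.

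The remaining local fields are covered by a shorter argument.

\begin{prop*}[Proposition \ref{propCharP}]
If $\field$ has characteristic $p$ and $\GG\neq1$, then $E^1$ is not a finitely generated $E^0$-bimodule. In particular $E^\ast$ is not finitely generated.
\end{prop*}

In \S\ref{secPositive} we prove (iv)$\Rightarrow$(i) by passing to the graded algebra of the length filtration. We write classes of large length as products of a left, a middle and a right factor, an idea taken from the proof of \cite[Proposition 4.8]{Bod}, and we show that this gives a normal form, which also controls the relations. The groups involved need not be uniform, or even torsion-free. We compute their cohomology with the help of the central subgroup argument of Duflot \cite{Duf} and Broto--Henn \cite{BH}.

In \S\ref{secNegative} we prove (iii)$\Rightarrow$(iv). Given finitely many elements of $E^\ast$, we construct non-zero linear forms on $E^2$ that vanish on the subalgebra which they generate. An outline is given in \S\ref{subsecOutline}.

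\section{Setting and background}

\subsection{Notation and assumptions}\label{subsecNotation}

Let $\mmm=\pi\ooo$ be the maximal ideal of $\ooo$ and let $q=\#\ooo/\mmm$. We identify $\ff_q$ with the set of Teichm\"uller representatives when convenient. Let $T=\TT(\field)$, with maximal compact subgroup $T^0$. Fix positive roots $\Phi^+$ with basis $\Pi$, and a Chevalley system $x_\alpha\colon\field\to U_\alpha$. The associated maps $\varphi_\alpha\colon\SL_2\to\GG$ satisfy $x_\alpha(r)=\varphi_\alpha\matr1r01$ and $x_{-\alpha}(r)=\varphi_\alpha\matr10{-r}1$. We put $[g,h]=ghg^{-1}h^{-1}$. For $\beta\neq\pm\alpha$ one has Chevalley's formula
\begin{equation}\label{eqChevalley}
[x_\alpha(r),x_\beta(r')]=\prod_{i,j\geqslant1,\ i\alpha+j\beta\in\Phi}x_{i\alpha+j\beta}(C_{ij}\,r^ir'^j),\qquad C_{ij}\in\zz,
\end{equation}
where $C_{11}=\pm1$ if $\alpha+\beta\in\Phi$ and $\beta-\alpha\notin\Phi$.

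The group $I$ is generated by $T^1$ and the groups $x_\alpha(\ooo)$ and $x_{-\alpha}(\mmm)$ for $\alpha\in\Phi^+$. Let $\WW=N_G(T)/T^1$, with length function $\ell$, so that $G=\coprod_{w\in\WW}IwI$. We have $\WW=\OO\cdot\WW_{\aff}$, where $\OO$ consists of the elements of length zero and the normal subgroup $\WW_{\aff}$ is the preimage of the affine Weyl group. The image of the centre of $G$ in $\OO$ is finitely generated and has finite index.

The simple affine roots are the pairs $(\alpha,0)$ with $\alpha\in\Pi$ and the pairs $(-\theta,1)$ with $\theta$ the highest root of a component of $\Phi$. To the reflection $s$ in a simple affine root $(\alpha,\epsilon)$ we attach $n_s=\varphi_\alpha\matr0{\pi^\epsilon}{-\pi^{-\epsilon}}0$.

Put $I_w=I\cap wIw^{-1}$. We use the following facts, for which see \cite[\S2.1]{OS1}. The group $I_w$ has index $q^{\ell(w)}$ in $I$, and multiplication is a bijection
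\[
\prod_{\alpha\in-\Phi^+}(I_w\cap U_\alpha)\times T^1\times\prod_{\alpha\in\Phi^+}(I_w\cap U_\alpha)\longrightarrow I_w
\]
for any ordering of the two products. For $s$ as above, $I_{n_s}$ is normal in $I$ with quotient $\ff_q$, represented by the elements $x_\alpha(\pi^\epsilon r)$ with $r\in\ff_q$.

\begin{rem}\label{remStar}
A root $\alpha$ is $d$ times a primitive character, with $d\in\{1,2\}$ because $\langle\check\alpha,\alpha\rangle=2$. Then $\alpha(T^1)=(1+\mmm)^d$. This equals $1+\mmm$ unless $p=d=2$, in which case it lies in $1+2\ooo$ if and only if $\mmm^2\subseteq2\ooo$. This gives the reformulation of \eqref{eqStar} stated in the introduction.
\end{rem}

\subsection{The \texorpdfstring{$\ext$}{Ext}-algebra as a convolution algebra}

The algebra $E^\ast$ over $k$ is obtained from the one over $\ff_p$ by extension of scalars. Finite presentation ascends and finite generation descends along field extensions. We therefore take $k=\ff_p$ from now on, and we write $H^\ast(\Gamma)$ for continuous cohomology with coefficients in $\ff_p$.

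Let $X=G/I$, with base point $z$. We write $G_x$, $G_{xy}$, and so on, for the common stabilizer of points of $X$. The $G$-orbits on $X\times X$ are represented by the pairs $(z,wz)$, with stabilizer $I_w$. Hence the Shapiro isomorphism $E^\ast\cong\bigoplus_{w\in\WW}H^\ast(I_w)$ identifies $E^\ast$ with the space of $G$-equivariant assignments
\[
(x,y)\longmapsto h(x,y)\in H^\ast(G_{xy})
\]
supported on finitely many $G$-orbits. In these terms, the product formula of \cite[Proposition 5.3]{OS1} reads
\begin{equation}\label{eqProduct}
(hf)(x,y)=\sum_{y'\in G_{xy}\backslash X}\cores^{G_{xy'y}}_{G_{xy}}\big(\res h(x,y')\cup\res f(y',y)\big).
\end{equation}
This way of writing the product is due to Venkatesh \cite[\S2]{Ven}; see also \cite[\S5.2]{Kat}. We let $\tau_w\in E^0$ correspond to $1\in H^0(I_w)$.

Let $h\in H^\ast(I_v)$ and $f\in H^\ast(I_w)$. If $\ell(vw)=\ell(v)+\ell(w)$, we say that \emph{lengths add}. In that case $I_{vw}\subseteq I_v\cap vI_wv^{-1}$ and, by \cite[Corollary 5.5]{OS1},
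\begin{equation}\label{eqAdd}
hf=\res(h)\cup\res(v_\ast f)\in H^\ast(I_{vw}).
\end{equation}
Otherwise $IvIwI$, and hence $hf$, is supported in lengths less than $\ell(v)+\ell(w)$.

\subsection{Uniform subgroups and commutator pairings}\label{subsecUniform}

In this subsection $\field$ has characteristic $0$. We write $\Fr(\Gamma)$ for the Frattini subgroup of a pro-$p$ group $\Gamma$. Recall that $\Gamma$ is \emph{uniform} if it is finitely generated, torsion-free and powerful \cite[Theorem 4.5]{DDMS}. In that case $H^\ast(\Gamma)$ is the exterior algebra on $H^1(\Gamma)$, by a theorem of Lazard \cite[Theorem 5.1.5]{SW}.

\begin{lmm}\label{lmmCongruence}
There are open normal subgroups $I^{(1)}\supseteq I^{(2)}\supseteq\cdots$ of $I$, with trivial intersection, that have the following properties. Put $G^{(j)}_{gz}=gI^{(j)}g^{-1}$ and $G_{xy}^{(j)}=G_x^{(j)}\cap G_y^{(j)}$. Then for all $x,y\in X$:
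\begin{enumerate}[label=(\roman*)]
\item $G^{(j)}_{xy}$ is uniform with Frattini subgroup $G_{xy}^{(j+1)}$, and the $p$-th power map is a bijection $G_{xy}^{(j)}\to G_{xy}^{(j+1)}$;
\item every class in $H^i(G_{xy})$ with $i\leqslant2$ is inflated from $G_{xy}/G_{xy}^{(3)}$.
\end{enumerate}
\end{lmm}

\begin{proof}
Embed $G$ as a closed subgroup of the general linear group of a $\qq_p$-vector space, and choose an $I$-stable lattice $L$. Let $\mathfrak g_{gz}=\Lie(G)\cap\End(gL)$. Take $j_0\geqslant2$ so large that $I^{(j)}\defeq\exp(p^{j+j_0}\mathfrak g_z)$ lies in $I$. The logarithm series inverts $\exp$ on every $p^2\End(gL)$, so $G^{(j)}_{xy}=\exp(p^{j+j_0}(\mathfrak g_x\cap\mathfrak g_y))$. Now (i) follows from the correspondence between powerful Lie lattices and uniform groups \cite[Theorem 9.8]{DDMS}.

Part (ii) is clear for $i\leqslant1$. A class $h\in H^2(G_{xy})$ restricts to a sum of products of characters on $G^{(1)}_{xy}$, hence to zero on $G^{(2)}_{xy}$. In the central extension defined by $h$, the preimage of $G^{(2)}_{xy}$ is therefore isomorphic to $G^{(2)}_{xy}\times\ff_p$. Its Frattini subgroup is normal in the whole extension and maps isomorphically onto $G^{(3)}_{xy}$. Dividing by it gives the required extension of $G_{xy}/G^{(3)}_{xy}$.
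\end{proof}

It will matter that the level in (ii) does not depend on $x$ and $y$.

Let $h\in H^2(G_{xy})$, and let $b,v\in G_{xy}$ satisfy $[b,v]\in G_{xy}^{(4)}$. Let $d$ be the $p$-th root of $[b,v]$ in $G^{(3)}_{xy}$. Choose lifts to the central extension defined by $h$, and put
\[
\kappa_h(b,v)\defeq[\tilde b,\tilde v]\,\tilde d^{-p}\in\ff_p.
\]
This does not depend on the lifts, and it is linear in $h$.

Suppose that $h$ is inflated from a class $\bar h\in H^2(G_{xy}/D)$, where $D$ is any open normal subgroup containing $d$. Then $b$ and $v$ commute modulo $D$, and $\tilde d^{\,p}$ maps to $1$ in the extension defined by $\bar h$. Hence
\begin{equation}\label{eqKappa}
\kappa_h(b,v)=\big\langle(b,v)^\ast\bar h,[\zz^2]\big\rangle,
\end{equation}
where $(b,v)\colon\zz^2\to G_{xy}/D$ is the obvious homomorphism and $[\zz^2]$ is the fundamental class. The right-hand side is the commutator of lifts of $b$ and $v$. It is therefore a homomorphism in $v$ on the centralizer of $b$ in $G_{xy}/D$.

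\section{The \texorpdfstring{$\ext$}{Ext}-algebra is finitely presented when \texorpdfstring{\eqref{eqStar}}{(*)} holds}\label{secPositive}

\begin{assumptions}
In this section $\field$ is a finite extension of $\qq_p$, with ramification index $e$, and \eqref{eqStar} holds. We write $\Phi=\{\pm\alpha_1,\dots,\pm\alpha_r\}$ with $r\geqslant0$.
\end{assumptions}

\subsection{Reduction to the graded algebra of the length filtration}

Filter $E^\ast$ by length, and let $A=\bigoplus_{n\geqslant0}A_n$ be the associated graded algebra. Thus $A_n=\bigoplus_{\ell(w)=n}A(w)$ with $A(w)=H^\ast(I_w)$. The product is given by \eqref{eqAdd} when lengths add, and is zero otherwise.

For $n_0\geqslant0$, consider the natural map from the tensor algebra $T_{A_0}(A_1\oplus\dots\oplus A_{n_0})$, graded by length, to $A$. Let $\widehat A$ be the quotient of the tensor algebra by the ideal generated by the part of the kernel of length at most $n_0$. The map $\widehat A\to A$ is bijective in lengths at most $n_0$.

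\begin{lmm}\label{lmmReduction}
If $\widehat A\to A$ is bijective for some $n_0$, then $E^\ast$ is finitely presented.
\end{lmm}

\begin{proof}
The space $H^\ast(I^{(1)})$ is finite-dimensional. By the Hochschild--Serre spectral sequence and the Evens--Venkov theorem \cite{Eve}, $H^\ast(I)$ is a finite module over the finitely generated algebra $H^\ast(I/I^{(1)})$. The centre of $G$ acts trivially on $H^\ast(I)$, so $\OO$ acts through a finite quotient. Hence $A_0=\bigoplus_{\omega\in\OO}H^\ast(I)\tau_\omega$ is finite over a finitely generated central subalgebra, namely the one generated by $H^{\mathrm{even}}(I)^{\OO}$ and the image of the centre of $G$. It follows that $A_0$ is finitely presented and that $A_0$ and $A_0\otimes A_0^{\opp}$ are noetherian.

The $I$-module $\ff_p[I/I_w]$ is a successive extension of trivial modules, so $A(w)$ is a finite $H^\ast(I)$-module. Moreover $\tau_\omega A(w)=A(\omega w)$ for $\omega\in\OO$. So every $A_n$ is a finitely generated left $A_0$-module, and hence a finitely presented bimodule. The tensor algebra above is therefore finitely presented. Each of its graded pieces is a finitely generated left $A_0$-module, so finitely many further relations define $\widehat A$. Thus $A$ is finitely presented.

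Choose a presentation of $A$ with finitely many generators and relations $\rho_j$, all homogeneous for the length. Lifts of the generators generate $E^\ast$, compatibly with the filtration. In $E^\ast$, each $\rho_j$ equals a polynomial $\rho_j'$ of smaller length. The leading term of any relation in $E^\ast$ is a relation in $A$. By induction on the length, the elements $\rho_j-\rho_j'$ generate all relations.
\end{proof}

\subsection{The cohomology of \texorpdfstring{$I_w$}{Iw} for long \texorpdfstring{$w$}{w}}

The affine Weyl group is a product of $r$ infinite dihedral groups, and accordingly $\ell=\ell_1+\dots+\ell_r$. Put $c\defeq6e$, and fix $i\in\{1,\dots,r\}$ in this subsection.

Let $x,y\in N_G(T)z$ be such that $(x,y)$ is conjugate to $(z,wz)$, with $\ell_i(w)\geqslant c$, and put $\Gamma=G_{xy}$. For exactly one $\alpha\in\{\pm\alpha_i\}$ we have
\begin{equation}\label{eqLeftRight}
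G_x\cap U_\alpha\subseteq G_y\cap U_\alpha\qquad\text{and}\qquad G_y\cap U_{-\alpha}\subseteq G_x\cap U_{-\alpha},
\end{equation}
and both inclusions have index $q^{\ell_i(w)}$. Put $\Gamma_L=G_x\cap U_\alpha$ and $\Gamma_R=G_y\cap U_{-\alpha}$. Let $\Gamma'$ be the intersection of $\Gamma$ with the Levi subgroup whose roots are $\Phi\smallsetminus\{\pm\alpha\}$. Then $\Gamma=\Gamma_R\Gamma'\Gamma_L$, with unique factorization.

The other root groups commute with $U_{\pm\alpha}$. So, by \eqref{eqStar}, the group $\Gamma'$ acts trivially on $\Gamma_L/\Gamma_L^p$ and on $\Gamma_R/\Gamma_R^p$. Define
\[
Z_0\defeq\check\alpha(1+p^2\ooo),\qquad Z\defeq Z_0^{p^2}=\check\alpha(1+p^4\ooo),\qquad S\defeq\Gamma_RZ\Gamma_L.
\]
The group $Z_0$ is isomorphic to $\ooo$ and is central in $\Gamma'$.

Write $\Gamma_L=x_\alpha(\mmm^a)$ and $\Gamma_R=x_{-\alpha}(\mmm^b)$, so that $a+b=\ell_i(w)+1>6e$. Then $\varphi_\alpha$ identifies $S$ with $\SL_2(\field)\cap(1+\mathfrak s)$, where $\mathfrak s=\matr{p^4\ooo}{\mmm^a}{\mmm^b}{p^4\ooo}$. Since $\mathfrak s\cdot\mathfrak s\subseteq p^2\mathfrak s$, the group $S$ is uniform, with $\Fr(S)=\Gamma_R^pZ^p\Gamma_L^p$. It is normal in $\Gamma$, and
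\begin{equation}\label{eqQuotients}
\overline\Gamma\defeq\Gamma/S=\Gamma'/Z,\qquad\Gamma/\Fr(S)=\Gamma_R/\Gamma_R^p\times\Gamma'/Z^p\times\Gamma_L/\Gamma_L^p.
\end{equation}

By \eqref{eqQuotients} we may view $H^1(\Gamma_L)$ and $H^1(\Gamma_R)$ as subspaces of $H^1(\Gamma)$. Choose ordered bases of these two spaces. Let $\LL(\Gamma)$ and $\RR(\Gamma)$ be the spans in $H^\ast(\Gamma)$ of the square-free monomials in the respective bases. Let $\Theta(\Gamma)$ be the image of the inflation $H^\ast(\overline\Gamma)\to H^\ast(\Gamma)$.

\begin{lmm}\label{lmmStructure}
The kernel of $H^\ast(\overline\Gamma)\to\Theta(\Gamma)$ depends only on $\Gamma'$. For any choice of bases, the square-free monomials form bases of $\LL(\Gamma)$ and $\RR(\Gamma)$, and the cup product is a bijection
\[
\LL(\Gamma)\otimes\Theta(\Gamma)\otimes\RR(\Gamma)\longrightarrow H^\ast(\Gamma).
\]
\end{lmm}

\begin{proof}
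Put $B=H^\ast(\overline\Gamma)$ and $d=[\field:\qq_p]$. Let $\zeta_1,\dots,\zeta_d\in H^2(\overline\Gamma)$ be the coordinates of the class of the central extension $Z/Z^p\to\Gamma'/Z^p\to\overline\Gamma$. We first show, following the method of \cite{Duf,BH}, that $B$ is free over the polynomial ring $\ff_p[\zeta]=\ff_p[\zeta_1,\dots,\zeta_d]$.

The group $C=Z_0/Z\cong(\zz/p^2)^d$ is central in $\overline\Gamma$. Its preimage $Z_0/Z^p\cong(\zz/p^3)^d$ is central in $\Gamma'/Z^p$. Hence the multiplication $C\times\overline\Gamma\to\overline\Gamma$ pulls $\zeta_j$ back to $\zeta_j|_C\otimes1+1\otimes\zeta_j$. Moreover, the quotient of $H^\ast(C)$ by the ideal generated by $H^1(C)$ is the polynomial ring on the classes $\zeta_j|_C$; this holds for $p=2$ as well. We obtain a graded algebra homomorphism
\[
B\longrightarrow H^\ast(C)\otimes B\longrightarrow\ff_p[\zeta]\otimes B/(\zeta).
\]
It is $\ff_p[\zeta]$-linear and reduces to the identity modulo $(\zeta)$. Its target is free over $\ff_p[\zeta]$, so it is bijective by the graded Nakayama lemma.

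Now consider the Hochschild--Serre spectral sequence for $S\subseteq\Gamma$. By \eqref{eqQuotients}, the group $\Gamma$ acts trivially on $H^1(S)$, and hence on $H^\ast(S)$. The second page is thus
\[
B\otimes{\textstyle\bigwedge^\ast}\big(H^1(\Gamma_L)\oplus H^1(Z)\oplus H^1(\Gamma_R)\big).
\]
Again by \eqref{eqQuotients}, the classes in $H^1(\Gamma_L)\oplus H^1(\Gamma_R)$ are permanent cycles, while a basis of $H^1(Z)$ transgresses to the regular sequence $\zeta_1,\dots,\zeta_d$. The second differential is a Koszul differential, and the third page is
\[
B/(\zeta)\otimes{\textstyle\bigwedge^\ast}\big(H^1(\Gamma_L)\oplus H^1(\Gamma_R)\big).
\]
This is generated by permanent cycles, so the spectral sequence degenerates here. Therefore $\Theta(\Gamma)=B/(\zeta)$, and the lemma follows.
\end{proof}

For $\Gamma=I_w$ we write $\LL_w,\Theta_w,\RR_w\subseteq A(w)$, and we denote by $\LL_w^+$ and $\RR_w^+$ the parts of positive cohomological degree. Call $u\in\WW$ a \emph{block} (for the index $i$) if $\ell(u)=\ell_i(u)=c$. Every $w$ with $\ell_i(w)\geqslant3c$ can be written as $w=umu'$, where $u$ and $u'$ are blocks and lengths add.

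\begin{lmm}\label{lmmFactor}
Let $u$ and $u'$ be blocks.
\begin{enumerate}[label=(\roman*)]
\item Let $w=umu'$, where lengths add and $\ell_i(m)\geqslant c$. Then $\tau_u\Theta_m=\Theta_{um}$ and $\Theta_m\tau_{u'}=\Theta_{mu'}$, and multiplication in $A$ is a bijection
\[
\LL_u\otimes\Theta_m\otimes\RR_{u'}\longrightarrow A(w).
\]
\item In $A$ one has $A(u)\cdot\LL^+_{u'}=0$ and $\RR_u^+\cdot A(u')=0$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) By \eqref{eqAdd}, the product of three elements is the cup product of their restrictions to $I_w=G_{z,wz}$ from $G_{z,uz}$, $G_{uz,umz}$ and $G_{umz,wz}$. Since lengths add, the root $\alpha$ of \eqref{eqLeftRight} is the same for all these pairs. The first group has the same $\Gamma_L$ as $I_w$, and the third has the same $\Gamma_R$. The second has the same $\Gamma'$, because $\ell_j(u)=\ell_j(u')=0$ for $j\neq i$. By Lemma \ref{lmmStructure}, restriction between two groups with the same $\Gamma'$ is bijective on $\Theta$. All the claims now follow from that lemma.

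(ii) We may assume that lengths add. The group $G_z\cap U_\alpha$ has index $q^c$ in $G_{uz}\cap U_\alpha$, so it consists of $p$-th powers there. Thus the characters that generate $u_\ast\LL^+_{u'}$ vanish on $I_{uu'}$. The second claim is symmetric.
\end{proof}

\subsection{First main result: finite presentation}

\begin{thm}\label{thmPositive}
If $\field$ is a finite extension of $\qq_p$ and \eqref{eqStar} holds, then $E^\ast$ is finitely presented as a $k$-algebra.
\end{thm}

\begin{proof}
We check the hypothesis of Lemma \ref{lmmReduction} for $n_0=6cr$. Let $n>n_0$, and assume that $\widehat A\to A$ is bijective in lengths less than $n$. We identify the two algebras in those lengths, and we write $\star$ for the product of $\widehat A$. The space $\widehat A_n$ is spanned by the products $A(v)\star A(v')$, where $v$ and $v'$ have positive lengths with sum $n$.

Suppose first that $\ell(vv')<n$. For some $i$ we have $\ell_i(v)\geqslant3c$ or $\ell_i(v')\geqslant3c$. By symmetry, assume the former. By Lemma \ref{lmmFactor}(i) we have $A(v)=A(u)A(v_1)$, where $v=uv_1$, the element $u$ is a block, lengths add, and $\ell_i(v_1)>0$. In an infinite dihedral group, lengths fail to add exactly when the last letter of the first factor is the first letter of the second. In every component, $v$ and $v_1$ have the same last letter. So lengths do not add for $v_1$ and $v'$ either, and $A(v_1)\star A(v')=0$ by the induction hypothesis. Hence $A(v)\star A(v')=0$.

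Now fix $w$ of length $n$. Choose $i$ with $\ell_i(w)\geqslant6c$, and a factorization $w=umu'$ as in Lemma \ref{lmmFactor}(i). By that lemma, the subspace
\[
V_w\defeq\LL_u\star\Theta_m\star\RR_{u'}\subseteq\widehat A_n
\]
maps bijectively onto $A(w)$. It remains to show that $A(v)\star A(v')\subseteq V_w$ whenever $vv'=w$.

By symmetry we may assume that $\ell_i(v)\geqslant3c$. Reduced words in an infinite dihedral group are unique, so $v$ also begins with the block $u$. Thus $A(v)=\LL_u\cdot A(u^{-1}v)$, and
\[
A(v)\star A(v')\subseteq\LL_u\star A(mu').
\]
Write $m=u_1m_1$, where $u_1$ is a block and lengths add. Lemma \ref{lmmFactor}(i) gives
\[
A(mu')=\LL_{u_1}\Theta_{m_1}\RR_{u'}=\Theta_m\RR_{u'}+\LL_{u_1}^+\Theta_{m_1}\RR_{u'}.
\]
Finally, $\LL_u\star\LL_{u_1}^+=0$ by Lemma \ref{lmmFactor}(ii), since $2c<n$. So $\LL_u\star A(mu')=V_w$, as required.
\end{proof}

\section{The \texorpdfstring{$\ext$}{Ext}-algebra is not finitely generated when \texorpdfstring{\eqref{eqStar}}{(*)} fails}\label{secNegative}

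\begin{assumptions}
In this section $\field$ is a finite extension of $\qq_p$ and \eqref{eqStar} does not hold.
\end{assumptions}

\subsection{Outline of the strategy}\label{subsecOutline}

We choose opposite maximal parabolic subgroups $MN^+$ and $MN$, and we let a point $z_n\in X$ go to infinity along the centre of $M$. The parts of $G_{z_nz}$ that lie in $N^+$ and in $N$ then commute more and more closely, as in the boundary degeneration of $G$ (compare \cite{BK}). A class in $H^2(G_{z_nz})$ therefore defines a pairing between these two parts.

When \eqref{eqStar} fails, there is a class whose pairing is non-zero on an element of $N\cap I$ that is killed by all $(M\cap I)$-invariant characters. This suggests that the class is not a product. To prove it we must take account of all products, including those in which lengths do not add. We do so by letting $n\to\infty$. In the limit, right multiplication by a fixed element of $E^\ast$ becomes an operation on characters of subgroups of $N$, which we can compute.

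\subsection{The choice of a parabolic subgroup}\label{subsecChoice}

If $\Phi$ has a component of rank at least $2$, we choose a simple root $\gamma$ in it as follows, using Bourbaki's numbering. In the simply laced case $\gamma$ is arbitrary. In types $B_n$, $C_n$, $F_4$, $G_2$ we take $\alpha_n$, $\alpha_1$, $\alpha_4$, $\alpha_1$ respectively. If all components have rank one, we choose $\gamma\in\Pi$ with $\gamma(T^1)\not\subseteq1+p\ooo$.

Let $\deg\beta$ be the coefficient of $\gamma$ in a root $\beta$. In every case:
\begin{equation}\label{eqSameLength}
\text{all roots of degree $1$ have the same length as $\gamma$.}
\end{equation}
Indeed, in the four listed types these roots are, respectively, the $\varepsilon_j$; the $\varepsilon_1\pm\varepsilon_j$ with $j>1$; the $\frac12(\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)$; and $\alpha_1$, $\alpha_1+\alpha_2$. Also, no root in the component of $\gamma$ is shorter than $\gamma$. So $\langle\check\delta,\gamma\rangle=-1$ for every neighbour $\delta$ of $\gamma$ in the Dynkin diagram.

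Let $M\supseteq T$ be the Levi subgroup whose root system $\Phi_M$ consists of the roots of degree $0$. Let $N^+$ and $N$ be generated by the root groups of positive and of negative degree, respectively. Put $I_M=I\cap M$, and $N_y=N\cap G_y$ for $y\in X$. Then
\[
I=N_z\,I_M\,(I\cap N^+),\qquad N_z=\prod_{\deg\beta<0}x_\beta(\mmm),\qquad I\cap N^+=\prod_{\deg\beta>0}x_\beta(\ooo).
\]
For $c\in\ooo$ put
\[
v_c\defeq x_{-\gamma}(pc)\in N_z.
\]
We write $V=N_z/\Fr(N_z)$ additively, and $\bar v$ for the class of $v$. Note that $x_\beta(p\mmm)$ has trivial image in $V$ for all $\beta$ of negative degree. In particular $\bar v_c$ depends only on $c$ modulo $\mmm$.

\begin{lmm}\label{lmmVector}
The class $\bar v_c\in V$ is fixed by $I_M$, and its image in the coinvariants $V_{I_M}$ is zero. If $\delta$ is a neighbour of $\gamma$ and $r\in\ooo$, then
\begin{equation}\label{eqNeighbour}
x_\delta(r)\cdot\overline{x_{-\gamma-\delta}(pc)}=\overline{x_{-\gamma-\delta}(pc)}+\bar v_{\pm rc}.
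\end{equation}
\end{lmm}

\begin{proof}
The group $T^1$ changes $c$ only modulo $\mmm$. Let $\beta\in\Phi_M$ be positive. Then $U_\beta$ commutes with $U_{-\gamma}$, because no $i\beta-j\gamma$ with $i,j\geqslant1$ is a root. By \eqref{eqChevalley}, the commutator of an element of $x_{-\beta}(\mmm)$ with $v_c$ has all its coordinates in $p\mmm$. So $I_M$ fixes $\bar v_c$.

For \eqref{eqNeighbour}, apply \eqref{eqChevalley} to $\delta$ and $-\gamma-\delta$. The factors with $j\geqslant2$ have coordinates in $p^2\ooo\subseteq p\mmm$. The only factor with $j=1$ is $x_{-\gamma}(\pm prc)$, since neither $\gamma-\delta$ nor $\gamma+2\delta$ is a root.

If $\gamma$ has a neighbour, \eqref{eqNeighbour} shows that $\bar v_c$ vanishes in $V_{I_M}$. Otherwise, choose $t_1\in T^1$ with $\eta\defeq\gamma(t_1)^{-1}-1\notin p\ooo$. Then $p/\eta\in\mmm$ and $v_c=[t_1,x_{-\gamma}(pc/\eta)]$, with the same conclusion.
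\end{proof}

Let $M'$ be the normal subgroup of $M$ generated by $T^0$ and the $U_\beta$ with $\beta\in\Phi_M$. It is the union of the double cosets $I_MwI_M$ with $w$ lying over the affine Weyl group of $M$. Put
\[
Y\defeq M'z\cong M'/I_M.
\]
Since $I\cap MN=I_MN_z$, distinct points of $Y$ lie in distinct $N$-orbits. For each $y\in Y$ choose $m\in M'$ with $y=mz$, taking $m=1$ for $y=z$, and put $v_{c,y}=mv_cm^{-1}\in N_y$. By Lemma \ref{lmmVector}, the class of $v_{c,y}$ modulo $\Fr(N_y)$ does not depend on the choice of $m$.

\subsection{A model for right multiplication at infinity}\label{subsecModel}

Let $\BB^0$ be the space of $N$-invariant functions $X\to\ff_p$. Let $\BB^1$ be the space of families $\xi=(\xi_y)_{y\in X}$, with $\xi_y\in H^1(N_y)$, such that $\xi_{uy}(uvu^{-1})=\xi_y(v)$ for all $u\in N$. The group $M$ acts on both spaces. Let $\BB^i_{\mathrm{fin}}\subseteq\BB^i$ consist of the elements supported on finitely many $N$-orbits.

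For $\xi\in\BB^1$, $\tau\in E^0$, $\phi\in\BB^0$, $f\in E^1$ and $v\in N_y$, define
\begin{equation}\label{eqModel}
\begin{aligned}
(\xi\tau)_y(v)&\defeq\sum_{y'\in\langle v\rangle\backslash X}\tau(y',y)\,\xi_{y'}(v^{o(y')}),\\
(\phi f)_y(v)&\defeq\sum_{y'\in\langle v\rangle\backslash X}\phi(y')\,f(y',y)(v^{o(y')}),
\end{aligned}
\end{equation}
where $o(y')$ is the size of the $\langle v\rangle$-orbit of $y'$. The sums are finite. By the usual formula for the transfer, the terms in one $N_y$-orbit add up to a corestriction from $N_y\cap N_{y'}$ to $N_y$. Hence $\xi\tau$ and $\phi f$ lie in $\BB^1$. The maps $\xi\mapsto\xi\tau$ and $\phi\mapsto\phi f$ are $M$-equivariant, and they send $\BB^i_{\mathrm{fin}}$ to $\BB^1_{\mathrm{fin}}$.

For $c\in\ooo/\mmm$ we define an $M'$-invariant linear form on $\BB^1_{\mathrm{fin}}$ by
\[
\mu_c(\xi)\defeq\sum_{y\in Y}\xi_y(v_{c,y})=\sum_{m\in M'/I_M}(m^{-1}\xi)_z(v_c).
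\]

\begin{lmm}\label{lmmKill}
One has $\mu_c(\phi f)=0$ for all $\phi\in\BB^0_{\mathrm{fin}}$ and all $f\in E^1$.
\end{lmm}

\begin{proof}
We may assume that $\phi$ is the characteristic function of one $N$-orbit. By the Iwasawa decomposition, this orbit is $Nmwz$ for some $m\in M$ and $w\in N_G(T)$. The group $M\cap wIw^{-1}$ is a pro-$p$ Iwahori subgroup of $M$. So $\phi$, and hence $\xi=\phi f$, is fixed by an $M$-conjugate $I'\subseteq M'$ of $I_M$.

The function $y\mapsto\xi_y(v_{c,y})$ on $Y$ is $I'$-invariant, and $I'$ is a pro-$p$ group. Thus only the fixed points of $I'$ contribute to its sum. If $y\in Y$ is fixed, then $I'\subseteq M\cap G_y$. Both groups are conjugate to $I_M$ in the unimodular group $M$, so they are equal. Therefore the character $\xi_y$ is invariant under $M\cap G_y$, and it kills $v_{c,y}$ by Lemma \ref{lmmVector}.
\end{proof}

Let $\Sigma^0$ be the finite set consisting of the $\tau_{t_0}$ with $t_0\in T^0/T^1$ and of the $\tau_{n_s}$. It generates the subalgebra $E^0_{\aff}$ spanned by the $\tau_w$ with $w\in\WW_{\aff}$.

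\begin{lmm}\label{lmmStable}
Let $\tau\in\Sigma^0$ and $c\in\ooo/\mmm$. The linear form $\xi\mapsto\mu_c(\xi\tau)$ on $\BB^1_{\mathrm{fin}}$ is a linear combination of the forms $\mu_{c'}$.
\end{lmm}

\begin{proof}
For $t_0\in T^0$ we have $(\xi\tau_{t_0})_{mz}=\xi_{mt_0^{-1}z}$. Hence $\mu_c(\xi\tau_{t_0})=\mu_{c'}(\xi)$ with $c'=\gamma(t_0)^{-1}c$.

Now let $\tau=\tau_{n_s}$, where $s$ belongs to the simple affine root $(\alpha,\epsilon)$. The points $y'$ with $\tau(y',z)\neq0$ are the $q$ points $y_r=x_\alpha(\pi^\epsilon r)n_s^{-1}z$ with $r\in\ff_q$. The group $I$ permutes them through its quotient $\ff_q$, and $v_c\in\Fr(I)$ by Lemma \ref{lmmVector}. So $v_c$ fixes them, and
\begin{equation}\label{eqPanel}
(\xi\tau)_z(v_c)=\sum_{r\in\ff_q}\xi_{y_r}(v_c).
\end{equation}
To obtain $\mu_c(\xi\tau)$, we apply this to $m^{-1}\xi$ and sum over $m\in M'/I_M$. There are three cases.

\emph{Case 1: $\alpha=-\theta$, where $\theta$ is the highest root of the component of $\gamma$.} The element $x_{-\theta}(\pi r)$ lies in $N$ and commutes with $v_c$. So the $q$ terms of \eqref{eqPanel} are equal, and $\mu_c(\xi\tau)=0$.

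\emph{Case 2: $\alpha=\gamma$.} The group $N_{y_0}$ contains $x_{-\gamma}(\ooo)$. Thus $v_c$ is a $p$-th power in it, and the term $r=0$ vanishes. For $r\neq0$, the identity
\[
\matr1r01\matr0{-1}10=\matr10{1/r}1\matr r00{1/r}\matr1{-1/r}01
\]
shows that $y_r=x_{-\gamma}(-1/r)\check\gamma(r)z$. The element $x_{-\gamma}(-1/r)\in N$ commutes with $v_c$, so $\xi_{y_r}(v_c)=\xi_{\check\gamma(r)z}(v_c)$. Hence $\mu_c(\xi\tau)=\sum_{r\neq0}\mu_c(\xi\tau_{\check\gamma(r)^{-1}})$, which has the required form.

\emph{Case 3: $\alpha\in\Phi_M$.} The elements $g_r=x_\alpha(\pi^\epsilon r)n_s$ and $n_s^{-1}$ lie in $M'$ and normalize $N_z$. So, if $\tau(y',y)\neq0$ and one of $y,y'$ lies in $Y$, then both do, and $N_y=N_{y'}$. For $y'=mz$, the points $y$ with $\tau(y',y)\neq0$ are the $mg_rz$. Exchanging the order of summation gives
\[
\mu_c(\xi\tau)=\sum_{y',y\in Y}\tau(y',y)\,\xi_{y'}(v_{c,y})=\sum_{m\in M'/I_M}(m^{-1}\xi)_z\Big(\sum_{r\in\ff_q}g_r\cdot\bar v_c\Big).
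\]
If $\alpha$ is not a neighbour of $\gamma$, then $g_r$ commutes with $v_c$, and the inner sum is $q\bar v_c=0$. If it is a neighbour, then $n_sv_cn_s^{-1}=x_{-\gamma-\alpha}(\pm pc)$. By \eqref{eqNeighbour}, and since $qV=0$, the inner sum then has the form $\bar v_{c'}$. In either case we obtain one of the forms $\mu_{c'}$.
\end{proof}

We also need these lemmas without the condition on the support. Put $K\defeq M\cap I^{(3)}$, an open normal subgroup of $I_M$. If $K$ fixes a point of $I_MwI_M/I_M$, then $K\subseteq I_M\cap wI_Mw^{-1}$, which bounds the length of $w$ relative to $M$. So the fixed point set $Y^K$ is finite. For $K$-invariant $\xi\in\BB^1$ put
\[
\mu_c(\xi)\defeq\sum_{y\in Y^K}\xi_y(v_{c,y}).
\]
This agrees with the earlier definition when $\xi\in\BB^1_{\mathrm{fin}}$, because the other $K$-orbits have size divisible by $p$.

\begin{rem}\label{remTruncate}
Lemmas \ref{lmmKill} and \ref{lmmStable} hold for all $K$-invariant $\phi\in\BB^0$ and $\xi\in\BB^1$. Indeed, for fixed $f$ and $\tau$, the quantities $\mu_c(\phi f)$, $\mu_c(\xi\tau)$ and $\mu_{c'}(\xi)$ involve the values of $\phi$ and $\xi$ only on a finite set $X_1\subseteq X$. We may therefore replace $\phi$ and $\xi$ by zero outside $NKX_1$, which is a finite union of $N$-orbits.
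\end{rem}

\subsection{Passing to the limit}

Choose $t\in T$ central in $M$ with $\gamma(t)=\pi^a$ for some $a\geqslant1$. Put
\[
z_n\defeq t^nz,\qquad b_n\defeq t^nx_\gamma(1)t^{-n}=x_\gamma(\pi^{an})\in G_{z_n}.
\]
As $n\to\infty$ we have $b_n\to1$, and $t^{-n}vt^n\to1$ uniformly for $v$ in compact subsets of $N$. So, for fixed $y\in X$ and $j\geqslant1$, and for all large $n$,
\begin{equation}\label{eqDeep}
b_n\in G_y^{(j)},\qquad N_y\subseteq G_{z_n}^{(j)},\qquad\text{and hence}\qquad[b_n,N_y]\subseteq G^{(j)}_{z_ny}.
\end{equation}

Fix a non-principal ultrafilter on the positive integers. ``Almost all $n$'' will mean all $n$ in some set of the ultrafilter. A sequence in $\ff_p$, defined for large $n$, takes a single value for almost all $n$, and we denote this value by $\lim$. For a sequence $h=(h_n)$ in $E^i$ we define $\iota h$ by
\begin{align*}
\iota h&\defeq0&&\text{if $i=0$,}\\
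(\iota h)(y)&\defeq\lim h_n(z_n,y)(b_n)&&\text{if $i=1$,}\\
(\iota h)_y(v)&\defeq\lim\kappa_{h_n(z_n,y)}(b_n,v)\quad(v\in N_y)&&\text{if $i=2$.}
\end{align*}

\begin{lmm}\label{lmmLimit}
For $i\in\{1,2\}$, the object $\iota h$ is a $K$-invariant element of $\BB^{i-1}$. For $i\in\{0,1,2\}$ and a fixed $f\in E^{2-i}$, the sequence $hf=(h_nf)$ satisfies
\[
\iota(hf)=(\iota h)f,
\]
where the right-hand side is given by \eqref{eqModel} if $i\geqslant1$ and is zero if $i=0$.
\end{lmm}

\begin{proof}
Let $i=2$ and fix $y$. By \eqref{eqDeep}, \eqref{eqKappa} and Lemma \ref{lmmCongruence}(ii), for large $n$ the value $\kappa_{h_n(z_n,y)}(b_n,v)$ can be computed modulo $G^{(3)}_{z_ny}$. As a function of $v\in N_y$, it is then a homomorphism that is trivial on $N_y\cap G_y^{(3)}$. So $(\iota h)_y\in H^1(N_y)$.

Let $g\in KN$. For large $n$ we have $g\in G^{(3)}_{z_n}$, because $t$ centralizes $K$. Then $g^{-1}b_ng$ is congruent to $b_n$ modulo $G^{(3)}_{z_n}$. Both elements tend to $1$, so they are congruent modulo $G^{(3)}_{z_ny}$ for large $n$. Since $g$ fixes $z_n$, we get
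\[
\kappa_{h_n(z_n,gy)}(b_n,gvg^{-1})=\kappa_{h_n(z_n,y)}(g^{-1}b_ng,v)=\kappa_{h_n(z_n,y)}(b_n,v).
\]
Thus $\iota h$ is $KN$-invariant. The same argument applies for $i=1$.

For the product formula, fix $y$ and $v\in N_y$. The set $X_1$ of those $y'$ with $f(y',y)\neq0$ is finite and $G_y$-stable. Choose $j\geqslant3$ such that $G_y^{(j)}\subseteq G_{y'}^{(3)}$ for all $y'\in X_1$. Put $D_n=G_{z_ny}^{(j)}$ and $Q_n=G_{z_ny}/D_n$. By Lemma \ref{lmmCongruence}(ii), the restrictions of $h_n(z_n,y')$ and $f(y',y)$ to $G_{z_ny'y}$ are inflated from $G_{z_ny'y}/D_n$. Corestriction commutes with these inflations. So $(h_nf)(z_n,y)$ is inflated from the class in $H^2(Q_n)$ given by the formula \eqref{eqProduct}, read modulo $D_n$.

For large $n$, we may use this class in \eqref{eqKappa}. We pull it back along $(b_n,v)\colon\zz^2\to Q_n$ and apply the double coset formula. For large $n$ the element $b_n$ fixes $X_1$ pointwise. So the $\zz^2$-orbits in $X_1$ are the $\langle v\rangle$-orbits, and the stabilizer of $y'$ is $\zz\times o(y')\zz$. The transfer takes the fundamental class of $\zz^2$ to that of this subgroup. Therefore $\kappa_{(h_nf)(z_n,y)}(b_n,v)$ is the sum, over $y'\in\langle v\rangle\backslash X_1$, of the values of $h_n(z_n,y')\cup f(y',y)$ on the pair $(b_n,v')$ modulo $D_n$, where $v'=v^{o(y')}$.

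The class $f(y',y)$ is inflated from $G_{y'y}/G_{y'y}^{(3)}$, where $b_n$ is trivial for large $n$. So the term indexed by $y'$ equals
\[
0,\qquad h_n(z_n,y')(b_n)\cdot f(y',y)(v'),\qquad\kappa_{h_n(z_n,y')}(b_n,v')\cdot f(y',y)
\]
for $i=0,1,2$ respectively. Taking the limit gives \eqref{eqModel}.
\end{proof}

For large $n$ and $c\in\ff_q$, define a linear form on $E^2$ by
\[
\lambda_{n,c}(h)\defeq\sum_{y\in Y^K}\kappa_{h(z_n,y)}(b_n,v_{c,y}).
\]
For every sequence $h=(h_n)$ in $E^2$ we then have
\begin{equation}\label{eqLambdaMu}
\lim\lambda_{n,c}(h_n)=\mu_c(\iota h).
\end{equation}

\subsection{A class of degree two that is detected}

\begin{lmm}\label{lmmNonzero}
For all large $n$, the linear form $\lambda_{n,1}$ is not zero.
\end{lmm}

\begin{proof}
Put $N_n^+=t^n(I\cap N^+)t^{-n}$ and $\Gamma_n=G_{z_nz}=N_zI_MN_n^+$. The orbit $G_{z_n}z$ lies in $Nz$, so it meets $Y$ only in $z$. Consequently, if $h\in E^2$ is supported on the $G$-orbit of $(z_n,z)$, then $\lambda_{n,1}(h)=\kappa_{h(z_n,z)}(b_n,v_1)$. It suffices to find a class in $H^2(\Gamma_n)$ with $\kappa(b_n,v_1)\neq0$.

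Let $\chi$ be the determinant of $M$ acting on $\Lie N^+$. It is a non-zero sum of roots that is orthogonal to $\Phi_M$, so $\nu\defeq\langle\check\gamma,\chi\rangle\neq0$. By \eqref{eqSameLength}, we have $\langle\check\beta,\chi\rangle=\nu$ for every root $\beta$ of degree $1$.

For $g\in G$, let $\Delta(g)$ be the determinant of the endomorphism of $\Lie N^+$ given by $\Ad(g)$ followed by the projection along $\Lie MN$. This is a regular function on $\GG$, and
\begin{equation}\label{eqDelta}
\Delta(umgm'u^+)=\chi(m)\Delta(g)\chi(m')\qquad(u\in N,\ m,m'\in M,\ u^+\in N^+).
\end{equation}
In particular, if $\deg\beta=1$, then $\Delta\circ\varphi_\beta$ is the $\nu$-th power of the upper left matrix entry. On $\Gamma_n$ the function $\Delta$ has values in $1+\mmm$, and we put $\Lambda\defeq\log\Delta\colon\Gamma_n\to\field$. For $g,g'\in\Gamma_n$, equation \eqref{eqDelta} gives
\[
\Lambda(gg')-\Lambda(g)-\Lambda(g')=\Lambda(u^+u),
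\]
where $u^+$ is the $N_n^+$-component of $g$ and $u$ is the $N_z$-component of $g'$.

Write $u^+=\prod x_\beta(r_\beta)$ and $u=\prod x_{-\beta}(r'_\beta)$, the products being over the roots of positive degree in a fixed order. Then $r_\beta\in\mmm^{an\deg\beta}$ and $r'_\beta\in\mmm$. Now $\Delta(u^+u)$ is a polynomial in the $r_\beta$ and $r'_\beta$ that does not depend on $n$. It is invariant under conjugation by $T$, so all its monomials have weight zero. Grade the monomials by giving $r_\beta$ the degree $\deg\beta$ and $r'_\beta$ the degree $0$. The only monomial of degree $0$ is then the constant $1$. The monomials of degree $1$ are the $r_\beta r'_\beta$ with $\deg\beta=1$. Their coefficient is $-\nu$, since $\Delta(x_\beta(r)x_{-\beta}(r'))=(1-rr')^\nu$. All other terms have valuation at least $2an$ minus a constant.

Put $\aaa_n=\nu\mmm^{an+1}$. We conclude that, for large $n$ and all $g,g'\in\Gamma_n$,
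\begin{equation}\label{eqCocycle}
\Lambda(gg')-\Lambda(g)-\Lambda(g')\equiv-\nu\sum_{\deg\beta=1}r_\beta r'_\beta\pmod{p\aaa_n}.
\end{equation}
The right-hand side lies in $\aaa_n$, so $\Lambda$ is a homomorphism modulo $\aaa_n$. Therefore
\[
\widetilde\Gamma_n\defeq\{(g,\sigma)\in\Gamma_n\times\field/p\aaa_n:\sigma\equiv\Lambda(g)\bmod\aaa_n\}
\]
is a subgroup of the direct product. It is a central extension of $\Gamma_n$ by the finite $\ff_p$-vector space $\aaa_n/p\aaa_n$.

Let $d_n\in G^{(3)}_{z_nz}$ be the $p$-th root of $[b_n,v_1]$. With the lifts $(b_n,0)$, $(v_1,0)$ and $(d_n,\Lambda(d_n))$ we find
\[
[\tilde b_n,\tilde v_1]\,\tilde d_n^{-p}=(1,-p\Lambda(d_n)).
\]
We have $d_n\to1$. So, for large $n$, the $N_z$-component of $d_n$ has all its coordinates in $p\mmm$, and \eqref{eqCocycle} gives $p\Lambda(d_n)\equiv\Lambda(d_n^p)$ modulo $p\aaa_n$. Finally, a computation in $\SL_2$ gives, for large $n$,
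\[
\Lambda(d_n^p)=\Lambda([b_n,v_1])=\nu\log(1-p\pi^{an}+p^2\pi^{2an})\equiv-\nu p\pi^{an}\pmod{p\aaa_n}.
\]
This is not zero, because $p\aaa_n=\nu p\mmm^{an+1}$. Pushing $\widetilde\Gamma_n$ out along a linear form $\aaa_n/p\aaa_n\to\ff_p$ that does not kill $\nu p\pi^{an}$ yields the required class.
\end{proof}

\subsection{Second main result: failure of finite generation}

\begin{thm}\label{thmNegative}
If $\field$ is a finite extension of $\qq_p$ and \eqref{eqStar} fails, then $E^\ast/E^{\geqslant3}$ is not finitely generated as a $k$-algebra. In particular, neither is $E^\ast$.
\end{thm}

\begin{proof}
Suppose that it is finitely generated. For $i\in\{1,2\}$, let $\Sigma^i$ be the finite set $\bigoplus H^i(I_w)\subseteq E^i$, where the sum is over the $w\in\WW_{\aff}$ of length at most $n_0$. If $n_0$ is large enough, the algebra is generated by $E^0_{\aff}$, $\Sigma^1$, $\Sigma^2$ and the $\tau_\omega$ with $\omega\in\OO$.

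Conjugation by $\tau_\omega$ preserves $E^0_{\aff}$, $\Sigma^1$ and $\Sigma^2$. In a product of generators we may therefore move all the $\tau_\omega$ to the left. Singling out the last factor of positive degree, we obtain
\begin{equation}\label{eqSpan}
E^2=\sum_{f\in\Sigma^1}E^1f\,E^0_{\aff}+\sum_{f\in\Sigma^2}E^0f\,E^0_{\aff}.
\end{equation}
Let $J_n=\bigcap_{c\in\ff_q}\ker\lambda_{n,c}\subseteq E^2$. We claim that each of the following finitely many inclusions holds for almost all $n$:
\begin{enumerate}[label=(\alph*)]
\item $E^{2-i}f\subseteq J_n$, for $i\in\{1,2\}$ and $f\in\Sigma^i$;
\item $J_n\tau\subseteq J_n$, for $\tau\in\Sigma^0$.
\end{enumerate}

If an inclusion in (a) does not hold for almost all $n$, then it fails for almost all $n$. We can then choose a sequence $h=(h_n)$ in $E^{2-i}$ and $c\in\ff_q$ with $\lim\lambda_{n,c}(h_nf)\neq0$. By \eqref{eqLambdaMu} and Lemma \ref{lmmLimit}, this limit is $\mu_c((\iota h)f)$. For $i=2$ this is zero because $\iota h=0$. For $i=1$ it is zero by Lemma \ref{lmmKill} and Remark \ref{remTruncate}. This proves (a).

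Similarly, if an inclusion in (b) fails for almost all $n$, we can choose $h_n\in J_n$ and $c$ with $\lim\lambda_{n,c}(h_n\tau)\neq0$. Then $\mu_{c'}(\iota h)=0$ for all $c'$, while $\mu_c((\iota h)\tau)\neq0$. This contradicts Lemma \ref{lmmStable} and Remark \ref{remTruncate}, and (b) follows.

By (a), (b) and \eqref{eqSpan}, we have $J_n=E^2$ for almost all $n$. This contradicts Lemma \ref{lmmNonzero}.
\end{proof}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in the theorem of the introduction are trivial, so its proof is now complete.

\section{The \texorpdfstring{$\ext$}{Ext}-algebra is not finitely generated when \texorpdfstring{$\field$}{F} has characteristic \texorpdfstring{$p$}{p}}

The following result extends \cite[Example 3.6]{Bod} from $\mathbb G_{\mathrm m}$ to all groups.

\begin{prop}\label{propCharP}
If $\field$ has characteristic $p$ and $\GG\neq1$, then $E^1$ is not a finitely generated $E^0$-bimodule. In particular $E^\ast$ is not a finitely generated $k$-algebra.
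\end{prop}

\begin{proof}
Let $U$ and $U^-$ be generated by the positive and by the negative root groups, respectively. Let $X_0\subseteq X$ be the set of fixed points of $T^1$. We first check that $T$ has finitely many orbits on $X_0$. Modulo $T$, every point of $X$ has the form $uwz$, with $u\in U$ and with $w$ in a finite subset of $N_G(T)$. Choose $t_1\in T^1$ with $\alpha(t_1)\neq1$ for all roots $\alpha$, so that $u\mapsto u^{-1}t_1ut_1^{-1}$ is a homeomorphism of $U$. If $t_1$ fixes $uwz$, then $u^{-1}t_1ut_1^{-1}\in U\cap wIw^{-1}$. This confines $u$ to a compact set, which proves the claim.

Let $T^j$ be the kernel of $\TT(\ooo)\to\TT(\ooo/\mmm^j)$, and put
\[
E^1_j\defeq\{h\in E^1:h(x,y)|_{T^j}=0\text{ for all }x,y\in X_0\}.
\]
A given $h$ is non-zero on only finitely many $T$-orbits in $X_0\times X_0$, and each $h(x,y)$ is continuous. So $E^1$ is the increasing union of the $E^1_j$. It suffices to show that $E^1_j$ is a proper sub-bimodule for all large $j$.

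Let $w$ be an element of $\OO$ or one of the $n_s$; the corresponding $\tau_w$ generate $E^0$. Take $j$ so large that $T^j$ fixes every $y'$ for which $\tau_w(y',y)\neq0$ or $\tau_w(y,y')\neq0$ for some $y\in X_0$ and some such $w$. This is possible by the first paragraph, the condition being automatic for $w\in\OO$. Let $h\in E^1_j$, let $x,y\in X_0$ and let $\sigma\in T^j$. By \eqref{eqProduct} and the double coset formula,
\[
(h\tau_w)(x,y)(\sigma)=\sum_{y'\in T^1\backslash X}\tau_w(y',y)\,[T^1:T^1\cap G_{y'}]\,h(x,y')(\sigma).
\]
The terms with $y'\notin X_0$ vanish because the index is divisible by $p$. The others vanish because $h\in E^1_j$. The same argument applies to $\tau_wh$, so $E^1_j$ is a sub-bimodule.

Since $\field$ has characteristic $p$, the element $1+\pi^i$ is not a $p$-th power when $p\nmid i$. Hence there is a continuous character $\psi\colon T^1\to\ff_p$ that is non-trivial on $T^j$. Choose $t\in T$ with $\alpha(t)\in\mmm$ for all $\alpha\in\Phi^+$. Then
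\[
I_{t^n}=(I\cap U^-)\cdot T^1\cdot t^n(I\cap U)t^{-n}.
\]
For $u\in t^n(I\cap U)t^{-n}$ and $u^-\in I\cap U^-$, the $T^1$-component of $uu^-$ tends to $1$ uniformly as $n\to\infty$. So, for large $n$, applying $\psi$ to the $T^1$-component defines a character of $I_{t^n}=G_{z,t^nz}$. Since $z$ and $t^nz$ lie in $X_0$, this is an element of $E^1$ that does not belong to $E^1_j$.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[BK]{BK} R.~Bezrukavnikov and D.~Kazhdan, \emph{Geometry of second adjointness for $p$-adic groups}, Represent. Theory 19 (2015), 299--332.

\bibitem[Bod]{Bod} E.~Bodon, \emph{Finite generation properties of the pro-$p$ Iwahori--Hecke Ext-algebra}, arXiv:2405.00916 (2024).

\bibitem[BH]{BH} C.~Broto and H.-W.~Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. 44 (1993), 155--163.

\bibitem[DDMS]{DDMS} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

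\bibitem[Duf]{Duf} J.~Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. 56 (1981), 627--637.

\bibitem[Eve]{Eve} L.~Evens, \emph{The cohomology ring of a finite group}, Trans. Amer. Math. Soc. 101 (1961), 224--239.

\bibitem[Kat]{Kat} S.~Kataoka, \emph{Structure of derived Hecke algebras with coefficients in torsion-free profinite rings}, arXiv:2609.34589 (2026).

\bibitem[KOS]{KOS} K.~Kozio\l, R.~Ollivier and J.~Stockton, \emph{Parahoric Hecke Ext-algebras in characteristic $p$}, arXiv:2407.15699 (2024).

\bibitem[OS1]{OS1} R.~Ollivier and P.~Schneider, \emph{The modular pro-$p$ Iwahori--Hecke Ext-algebra}, in: Representations of reductive groups, Proc. Sympos. Pure Math. 101, Amer. Math. Soc., 2019; arXiv:1808.09503.

\bibitem[OS2]{OS2} R.~Ollivier and P.~Schneider, \emph{On the pro-$p$ Iwahori Hecke Ext-algebra of $\SL_2(\qq_p)$}, M\'em. Soc. Math. Fr. 175 (2022); arXiv:2104.13422.

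\bibitem[Sch]{Sch} P.~Schneider, \emph{Smooth representations and Hecke modules in characteristic $p$}, Pacific J. Math. 279 (2015), 447--464.

\bibitem[SW]{SW} P.~Symonds and T.~Weigel, \emph{Cohomology of $p$-adic analytic groups}, in: New horizons in pro-$p$ groups, Progr. Math. 184, Birkh\"auser, 2000, 349--410.

\bibitem[Ven]{Ven} A.~Venkatesh, \emph{Derived Hecke algebra and cohomology of arithmetic groups}, Forum Math. Pi 7 (2019), e7.

\bibitem[Vig]{Vig} M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori--Hecke algebra of a reductive $p$-adic group, II}, M\"unster J. Math. 7 (2014), 363--379.

\end{thebibliography}

\end{document}
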